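\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{subsection}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\newcommand{\uO}{\underline{\mathcal O}_{\,c,\nu}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}

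\begin{document}

\title[Morphisms between Verma objects]{On morphisms between Verma objects for rational Cherednik algebras of complex rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two Verma objects of the category $\uO$ whose lowest weights have different sizes, Entova Aizenbud found all lines in the $(1/c,\nu)$-plane along which one object maps non-trivially to the other. Her proof rests on the KZ functor, Hecke algebras at roots of unity and Rouquier's equivalences. We give a proof that uses none of these. It consists of computing one coefficient of the Dunkl--Opdam operators and comparing contents of boxes.

We also give a short proof of her theorem on the length of Verma objects.
\end{abstract}
\maketitle

\section{Introduction}

P. Deligne's categories $\uRep(S_\nu)$, $\nu\in\bC$, allow the rank of the symmetric group to be a complex number \cite{D}. P. Etingof observed in \cite{E} that algebras built on $S_n$, among them the rational Cherednik algebra $H_c(n)$ of type $A$, can then be studied in complex rank as well. I. Entova Aizenbud developed this theory in \cite{EA}. She introduced a category $\uO$ of lowest weight objects, with a Verma object $M_{c,\nu}(\tau)$ for each Young diagram $\tau$, and asked when there is a non-zero morphism between two Verma objects.

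The purpose of this paper is to give an elementary proof of the main theorem of \cite{EA}.

\subsection{Summary of the results}

Write $c'=1/c$. Following \cite{EA}, we consider points $(c',\nu)$ with $c'\ne0$ and $\nu\notin\bZ_+=\{0,1,2,\dots\}$. Remark \ref{rmk:integer} removes the restriction on $\nu$ from Theorem \ref{thm:main}.

\begin{notation}
For a Young diagram $\lambda$, let $\ct(\lambda)$ be the sum of the contents of its boxes, and put $f(\lambda)=\binom{|\lambda|}{2}+\ct(\lambda)$.
\begin{itemize}
\item $\cB_{\mu,\tau}$ is the set of points $(c',\nu)$ at which $\Hom(M_{c,\nu}(\mu),M_{c,\nu}(\tau))\neq0$.
\item For an integer $m>0$, $\cL_{\tau,\mu,m}$ is the set of points $(c',\nu)$ satisfying
\begin{equation}\label{eq:line}
mc'=(|\mu|-|\tau|)\,\nu+f(\tau)-f(\mu).
\end{equation}
\end{itemize}
\end{notation}

For $\mu\ne\tau$, the set $\cB_{\mu,\tau}$ is contained in the union of the lines $\cL_{\tau,\mu,m}$. The main theorem of \cite{EA} is the equivalence of (1) and (2) below. Condition (3) is a rewording of (2), whose notation is recalled in Subsection \ref{ssec:Gamma}.

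\begin{introtheorem}[{\cite[Theorem 1]{EA}}]\label{thm:main}
Let $\mu\ne\tau$ be Young diagrams, let $m>0$ be an integer, and put $k=|\mu|-|\tau|$. These three conditions are equivalent:
\begin{enumerate}
\item $k\neq0$ and $\cL_{\tau,\mu,m}\subset\cB_{\mu,\tau}$;
\item $k\mid m$, and $\mu=\Gamma(\tau,s,\sign k)$ for some $s\in C_\tau$;
\item $k\mid m$, and $\mu_i\ne\tau_i$ for exactly one index $i$.
\end{enumerate}
\end{introtheorem}

As in \cite{EA}, the theorem is interpolated from a statement about $H_c(n)$ for $n\gg0$. There, that statement is deduced from the full faithfulness of the KZ functor on Verma modules, the blocks and the morphisms of Specht modules over Hecke algebras at roots of unity, Rouquier's equivalences, and a duality between $c$ and $-c$.

We prove it directly. A monomial $x^\alpha$ shifts the contents of the boxes by the amounts $\alpha_i/c$. On our line $1/c$ is of order $n$, so a shifted box has to travel between the end of the long top row and the rest of the diagram. This leaves just one possible $S_n$-orbit of leading monomials, and on that orbit the singular vectors can be read off from Young's basis. The same computation gives both implications, for both signs of $k$.

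The other theorem announced in the introduction of \cite{EA} also has a short proof.

\begin{introtheorem}[{\cite[Theorem 2]{EA}}]\label{thm:length}
If $c\notin\bQ_{<0}$, then all Verma objects of $\uO$ have finite length. If $c\in\bQ_{<0}$, then $M_{c,-1}(\emptyset)$ has infinite length.
\end{introtheorem}

The tools we use are known. The commuting operators of Subsection \ref{ssec:DO} are those of Dunkl and Opdam \cite{DO}. Their triangularity on Verma modules is due to Griffeth \cite[Theorem 5.1]{Gr}, following Opdam \cite{Op}, and Griffeth used it to recover the condition on cores. A necessary condition for a morphism, in terms of a pair of standard tableaux, is given in \cite[Theorem 1.1]{GGJL}.

The closest work is that of Gorsky, Simental and Vazirani \cite{GSV}. They filter Verma modules by modules over the degenerate affine Hecke algebra, and construct without the KZ functor the morphisms between Verma modules of hook shape when $c$ has denominator $n$. Lemma \ref{lem:leading} is a form of their filtration and of Griffeth's formula. Dunkl constructed singular vectors by means of Jack polynomials in the polynomial representation \cite{Du1}, and in the case of a leading monomial $x_1^m$ \cite{Du2}. Our contribution is to isolate a single orbit for $n\gg0$ (Lemma \ref{lem:contents}), and to use this to treat arbitrary $\tau$ and $\mu$.

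\subsection{Structure of the paper}
Section \ref{sec:notation} fixes notation and shows that (2) and (3) are equivalent. Section \ref{sec:classical} treats $H_c(n)$ and contains the substance of the proof. Section \ref{sec:complex} recalls the setting of complex rank. Theorems \ref{thm:main} and \ref{thm:length} are proved in Sections \ref{sec:morphisms} and \ref{sec:length}. From \cite{EA} we take definitions, but no results.

\section{Notation and conventions}\label{sec:notation}

\subsection{Symmetric group and Young diagrams}

We work over $\bC$. The rows of a Young diagram $\lambda$ have lengths $\lambda_i$, and its columns have lengths $\lambda^\vee_j$. The box in row $i$ and column $j$ has content $j-i$. The letter $\lambda$ also stands for the irreducible representation of $S_{|\lambda|}$.

For $n\gg0$, let $\tilde\lambda$ be the diagram of size $n$ made by placing a row of length $n-|\lambda|$ above $\lambda$. Then
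\[
\ct(\tilde\lambda)=C_n(\lambda),\qquad\text{where}\quad C_\nu(\lambda)=\tbinom{\nu}{2}-\nu|\lambda|+f(\lambda).
\]
Thus Equation \eqref{eq:line} reads $mc'=C_\nu(\tau)-C_\nu(\mu)$.

In a standard tableau $T$, the box containing $i$ is denoted by $T(i)$. We need two observations.
\begin{itemize}
\item[(Y1)] If the multiset of contents of a diagram $\kappa$ is contained in that of $\lambda$, then $\kappa\subset\lambda$. Indeed, a diagram meets each diagonal in an initial segment.
\item[(Y2)] If $\ct T(i+1)=\ct T(i)+1$, then $T(i+1)$ is the right neighbour of $T(i)$. Indeed, on that diagonal the higher boxes are already filled, and the lower ones cannot yet be added.
\end{itemize}

Let $s_{ij}\in S_n$ be the transpositions. Put $L_i=\sum_{j<i}s_{ij}$ and $\Omega=\sum_iL_i$. The Jucys--Murphy elements $L_i$ commute with each other. An irreducible representation $\lambda$ of $S_n$ has Young's basis $\{v_T\}$, indexed by the standard tableaux of shape $\lambda$, with the following properties (see \cite{OV}):
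\begin{itemize}
\item $L_iv_T=\ct T(i)\,v_T$, and every joint eigenvector of the $L_i$ is a multiple of some $v_T$;
\item the $v_T$ with $\{T(1),\dots,T(p)\}=\kappa$ span the $\kappa$-isotypic component for $S_p$, and the multiplicity of $\kappa$ is the number of ways to complete a tableau of shape $\kappa$ to one of shape $\lambda$;
\item $s_{i,i+1}v_T=v_T$ if $T(i)$ and $T(i+1)$ are in the same row.
\end{itemize}

\subsection{\texorpdfstring{The diagrams $\Gamma(\tau,s,\pm1)$}{The diagrams Gamma}}\label{ssec:Gamma}

We recall the definitions of \cite{EA}. The set $C_\tau$ consists of the distinct integers $s=|\tau|-1+j-\tau^\vee_j$, $j\ge1$. Given such an $s$, let $\eta$ be the diagram with columns
\[
\tau_1^\vee+1,\ \dots,\ \tau^\vee_{j-1}+1,\ \tau^\vee_{j+1},\ \tau^\vee_{j+2},\ \dots
\]
For $l\ge-\tau_j^\vee$, let $p$ be the least index with $\eta^\vee_p\le\tau^\vee_j+l$. Then $\Gamma(\tau,s,l)$ is the diagram with columns
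\[
\eta_1^\vee-1,\ \dots,\ \eta_{p-1}^\vee-1,\ \tau_j^\vee+l,\ \eta_p^\vee,\ \eta^\vee_{p+1},\ \dots
\]

\begin{lemma}\label{lem:Gamma}
As $s$ runs over $C_\tau$, the diagrams $\Gamma(\tau,s,1)$ are exactly those obtained from $\tau$ by lengthening one (possibly empty) row. The diagrams $\Gamma(\tau,s,-1)$ are exactly those obtained by shortening one row.
\end{lemma}

\begin{proof}
Put $a=\tau_j^\vee$. For $l=1$ we have $p=\tau_{a+1}+1\le j$. Columns $p,\dots,j$ grow from length $a$ to $a+1$, and the others are unchanged. So row $a+1$ is lengthened to $j$ boxes. For $l=-1$ we have $p=\tau_a\ge j$. Columns $j,\dots,p$ shrink from length $a$ to $a-1$, and the others are unchanged. So row $a$ is shortened to $j-1$ boxes.

Conversely, if row $i$ can be lengthened to $j$ boxes, then $\tau_j^\vee=i-1$. If it can be shortened to $j-1$ boxes, then $\tau_j^\vee=i$.
\end{proof}

\section{Classical Cherednik algebra of type A}\label{sec:classical}

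\subsection{Verma modules}\label{ssec:Verma}

Let $V$ be an irreducible representation of $S_n$. The Verma module of the non-reduced Cherednik algebra is $M=\bC[x_1,\dots,x_n]\otimes V$ (see \cite{EM}). The group acts diagonally, the $x_i$ act by multiplication, and the $y_i$ act by the commuting Dunkl operators
\begin{equation}\label{eq:Dunkl}
y_i(P\otimes v)=\partial_iP\otimes v-c\sum_{j\ne i}\frac{P-s_{ij}P}{x_i-x_j}\otimes s_{ij}v.
\end{equation}
They satisfy $[y_i,x_j]=cs_{ij}$ for $i\ne j$. Let $M_m$ be the part of degree $m$. By \eqref{eq:Dunkl},
\begin{equation}\label{eq:Euler}
\sum_ix_iy_i-c\,\Omega\quad\text{acts on $M_m$ by the scalar}\quad m-c\ct(V).
\end{equation}

An $S_n$-map $\phi:W\to M$ is \emph{singular} if $y_i\phi=0$ for all $i$. The operator $\sum_iy_i$ equals $\sum_i\partial_i\otimes1$. Its kernel consists of the $V$-valued polynomials in the differences $x_i-x_j$, and this is the Verma module of the reduced algebra $H_c(n)$. Hence the reduced and non-reduced Verma modules receive the same singular maps.

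\subsection{Dunkl--Opdam operators}\label{ssec:DO}

Put $u_i=x_iy_i-cL_i$, and let $A$ be the algebra generated by $S_n$ and the $u_i$. It contains the $x_iy_i$ and preserves each $M_m$.

The $u_i$ commute. Indeed, for $i<j$ the element $L_i$ commutes with $x_jy_j$ and $L_j$, while
\[
[x_iy_i,x_jy_j]=c(x_iy_i-x_jy_j)s_{ij}=c[x_iy_i,L_j].
\]
The transposition $\sigma=s_{i,i+1}$ commutes with $u_j$ for $j\ne i,i+1$, and $\sigma u_i=u_{i+1}\sigma+c$. So $\sigma$ commutes with $u_i+u_{i+1}$ and $u_iu_{i+1}$, and symmetric polynomials in the $u_i$ are central in $A$.

For a multiset $\chi$ of $n$ numbers and a finite-dimensional $A$-module $N$, let $N^\chi$ be the generalized eigenspace on which each symmetric polynomial $z(u_1,\dots,u_n)$ has the eigenvalue $z(\chi)$. It is an $A$-submodule, and the functor $N\mapsto N^\chi$ is exact.

List the weakly increasing sequences $\alpha\in\bZ_+^n$ with sum $m$ in such a way that $\sum_i\alpha_i^2$ never decreases. Let $M_{\le\alpha}\subset M_m$ be the sum of the spaces $x^\beta\otimes V$, where $\beta$ is a rearrangement of $\alpha$ or of an earlier sequence. The successive quotients of this filtration are
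\[
Q_\alpha=\bigoplus_{\beta\in S_n\alpha}x^\beta\otimes V.
\]
Let $\pi_\alpha:Q_\alpha\to V$ take the coefficient of $x^\alpha$. Since $S_n$ permutes the summands transitively,
\begin{equation}\label{eq:detect}
\text{$\ker\pi_\alpha$ contains no non-zero $S_n$-submodule of $Q_\alpha$.}
\end{equation}

\begin{lemma}[cf. \cite{Gr}, \cite{GSV}]\label{lem:leading}
\mbox{}
\begin{enumerate}
\item The filtration is $A$-stable, and $\pi_\alpha u_i=(\alpha_i-cL_i)\pi_\alpha$ on $Q_\alpha$.
\item If $Q_\alpha^\chi\ne0$, then $\chi=\{\alpha_i-c\ct S(i)\}_{i=1}^n$ for a standard tableau $S$ of shape $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Expand $x_i(x^\beta-x^{s_{ij}\beta})/(x_i-x_j)$ as a geometric sum. Up to monomials $x^\gamma$ with $\sum\gamma_l^2<\sum\beta_l^2$, it equals $x^\beta$, $0$ or $-x^{s_{ij}\beta}$, according as $\beta_i>\beta_j$, $\beta_i=\beta_j$ or $\beta_i<\beta_j$. So the filtration is stable. Moreover, for $F=\sum_\beta x^\beta\otimes F_\beta\in Q_\alpha$, we get
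\[
\pi_\alpha(x_iy_iF)=\alpha_iF_\alpha-c\sum_{j:\,\alpha_j<\alpha_i}s_{ij}\bigl(F_\alpha-F_{s_{ij}\alpha}\bigr).
\]
As $\alpha$ is weakly increasing, the sum may be taken over all $j<i$: the extra terms have $s_{ij}\alpha=\alpha$ and vanish. The right side is then $(\alpha_i-cL_i)\pi_\alpha F+c\,\pi_\alpha(L_iF)$, as required.

(2) The eigenspace for $\chi$ in $Q_\alpha$ is non-zero and $S_n$-stable. By \eqref{eq:detect} it contains some $F$ with $\pi_\alpha F\neq0$. By (1), for every symmetric polynomial $z$,
\[
z(\alpha_1-cL_1,\dots,\alpha_n-cL_n)\,\pi_\alpha F=z(\chi)\,\pi_\alpha F.
\]
Take any $S$ such that $v_S$ occurs in $\pi_\alpha F$.
\end{proof}

\subsection{\texorpdfstring{Singular maps for $n\gg0$}{Singular maps for large n}}

Fix $\tau$, $\mu$ and $m>0$ with $k=|\mu|-|\tau|\ne0$, and put $d=|k|$. For $n\gg0$, take $V=\tilde\tau$ and $W=\tilde\mu$, and define $c$ by Equation \eqref{eq:line} with $\nu=n$:
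\begin{equation}\label{eq:c}
m/c=\ct(\tilde\tau)-\ct(\tilde\mu)=kn+O(1).
\end{equation}
In this subsection the implied constants, and the meaning of $n\gg0$, depend only on $\tau,\mu,m$.

\begin{lemma}\label{lem:contents}
Let $n\gg0$. Let $\alpha\in\bZ_+^n$ be weakly increasing with sum $m$, and let $S$ be a standard tableau of shape $\tilde\tau$. Suppose that $\{\ct S(i)-\alpha_i/c\}_{i=1}^n$ is the multiset of contents of $\tilde\mu$. Then $d\mid m$ and
\begin{equation}\label{eq:alpha}
\alpha=(0,\dots,0,\underbrace{m/d,\dots,m/d}_{d}).
\end{equation}
Moreover, $\kappa=\{S(1),\dots,S(n-d)\}$ is contained in $\tilde\mu$. One of the sets $\tilde\tau\setminus\kappa$, $\tilde\mu\setminus\kappa$ lies in the first row, and the other lies below it.
\end{lemma}

\begin{proof}
Let $p\le m$ be the number of non-zero entries of $\alpha$, and put $\kappa=\{S(1),\dots,S(n-p)\}$. By (Y1), $\kappa\subset\tilde\mu$. After cancelling the contents of $\kappa$, we can label the boxes of $\tilde\mu\setminus\kappa$ as $b_i$, $n-p<i\le n$, so that
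\[
\ct S(i)-\ct b_i=\frac{\alpha_i}{c}=\frac{k\alpha_i}{m}\,n+O(1).
\]
A box of $\tilde\tau\setminus\kappa$ or $\tilde\mu\setminus\kappa$ is either among the last $m$ boxes of the first row, with content $n+O(1)$, or below the first row, with content $O(1)$. So the left side is $\varepsilon_in+O(1)$ with $\varepsilon_i\in\{0,1,-1\}$. The number $k\alpha_i/m-\varepsilon_i$ is $O(1/n)$ and belongs to $\frac1m\bZ$, hence is zero.

Since $\alpha_i>0$, we get $\varepsilon_i=\sign k$ and $\alpha_i=m/d$ for all $i>n-p$. Summing gives $p=d$. Finally, $\varepsilon_i=1$ means that $S(i)$ is in the first row and $b_i$ is not, and $\varepsilon_i=-1$ means the reverse.
\end{proof}

\begin{proposition}\label{prop:classical}
For $n\gg0$, a non-zero singular map $W\to M_m$ exists if and only if $k\mid m$ and the diagrams $\tau,\mu$ differ in exactly one row.
\end{proposition}

\begin{proof}
Let $\bar\phi:W\to Q_\alpha$ be any $S_n$-map, and put $\psi=\pi_\alpha\bar\phi$. By Lemma \ref{lem:leading}(1),
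\[
\pi_\alpha x_iy_i\bar\phi=\pi_\alpha(u_i+cL_i)\bar\phi=(\alpha_i-cL_i)\psi+c\,\psi L_i.
\]
The space $\sum_ix_iy_i\bar\phi(W)$ is $S_n$-stable. So by \eqref{eq:detect}, all the $x_iy_i$ kill $\bar\phi(W)$ if and only if
\begin{equation}\label{eq:psi}
L_i\psi-\psi L_i=(\alpha_i/c)\,\psi\qquad(1\le i\le n).
\end{equation}

\medskip\noindent\textbf{Sufficiency.}
Suppose that $k\mid m$ and that $\tau,\mu$ differ in exactly one row. Define $\alpha$ by \eqref{eq:alpha}; its stabilizer is $G=S_{n-d}\times S_d$. Put $\kappa=\tilde\tau\cap\tilde\mu$. Each of $\tilde\tau\setminus\kappa$ and $\tilde\mu\setminus\kappa$ consists of $d$ consecutive boxes of one row. Therefore the $\kappa$-isotypic components $V'\subset V$ and $W'\subset W$ for $S_{n-d}$ are both isomorphic to $\kappa\boxtimes\mathrm{triv}$ as $G$-modules. Let $\psi:W\to V$ be the isotypic projection onto $W'$, followed by a $G$-isomorphism $W'\to V'$.

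Equation \eqref{eq:psi} holds for $i\le n-d$, since then $L_i\in\bC G$ and $\alpha_i=0$. For $i>n-d$, the element $L_i$ commutes with the projection. It acts on $V'$ and on $W'$ by scalars, namely the contents of the $(i-n+d)$-th boxes of the two row segments. The difference $\delta$ of these scalars does not depend on $i$, and $d\delta=\ct(\tilde\tau)-\ct(\tilde\mu)=m/c$. So $\delta=\alpha_i/c$, and \eqref{eq:psi} holds for all $i$.

The formula
\[
\bar\phi(w)=\sum_{g\in S_n/G}g\bigl(x^\alpha\otimes\psi(g^{-1}w)\bigr)
\]
defines an $S_n$-map $W\to Q_\alpha$ with $\pi_\alpha\bar\phi=\psi\ne0$. By \eqref{eq:psi}, its image is killed by all the $x_iy_i$. Thus $u_i=-cL_i$ on the image, and so $\bar\phi(W)\subset Q_\alpha^\chi$ for $\chi=\{-c\ct b\}_{b\in\tilde\mu}$.

By Lemmas \ref{lem:leading}(2) and \ref{lem:contents}, every other quotient $Q_\beta$ of the filtration has $Q_\beta^\chi=0$. By exactness, $M_m^\chi\cong Q_\alpha^\chi$ as $A$-modules. This gives a non-zero $S_n$-map $\phi:W\to M_m$ with $x_iy_i\phi=0$ for all $i$. Multiplication by $x_i$ is injective on $M$, so $\phi$ is singular.

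\medskip\noindent\textbf{Necessity.}
Let $\phi:W\to M_m$ be non-zero and singular. Take the first $\alpha$ with $\phi(W)\subset M_{\le\alpha}$, and let $\bar\phi:W\to Q_\alpha$ be the induced map. Then $\psi=\pi_\alpha\bar\phi$ is non-zero by \eqref{eq:detect}, and satisfies \eqref{eq:psi}. Choose $T$ with $\psi(v_T)\ne0$. This vector is a joint eigenvector of the $L_i$, hence a multiple of some $v_S$, and
\[
\ct T(i)=\ct S(i)-\alpha_i/c\qquad(1\le i\le n).
\]
By Lemma \ref{lem:contents}, $k\mid m$ and $\alpha$ is given by \eqref{eq:alpha}. By (Y1), the first $n-d$ boxes of $S$ and of $T$ form the same diagram $\kappa$.

In one of the two tableaux the last $d$ boxes lie in the first row, so their contents increase by $1$ at each step. In the other tableau the last $d$ boxes lie below the first row. Their contents are the same up to a constant shift, so by (Y2) they too lie in a single row. Deleting the first rows of $\tilde\tau$ and $\tilde\mu$, we see that $\tau$ and $\mu$ differ in exactly one row.
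\end{proof}

\section{\texorpdfstring{Category $\uO$}{Category O in complex rank}}\label{sec:complex}

\subsection{Deligne's category}

The category $\uRep(S_\nu)$ is generated by a self-dual object $\fh$. We use the following standard facts (see \cite{D} and \cite[Sections 2--4]{CO}).
\begin{itemize}
\item The space $\Hom(\fh^{\otimes a},\fh^{\otimes b})$ has a basis indexed by set partitions, in which composition is polynomial in $\nu$. For $\nu=n$ there is a symmetric tensor functor to $\Rep(S_n)$ with $\fh\mapsto\bC^n$. It is bijective on this space if $n\ge a+b$.
\item The partitions that are not permutations span an ideal $I\subset\End(\fh^{\otimes a})$, with quotient $\bC S_a$. For $|\lambda|=a$, the object $X_\lambda$ is the image of a primitive idempotent lying over a primitive idempotent $\epsilon_\lambda\in\bC S_a$ of type $\lambda$. For $\nu=n\gg0$ it is sent to $\tilde\lambda$. For $\nu\notin\bZ_+$ the category is semisimple, and the $X_\lambda$ are its simple objects.
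\item The identity functor has an endomorphism $\Omega$, which is polynomial in $\nu$ on each $\fh^{\otimes a}$ and specializes to the sum of transpositions. For $\nu\notin\bZ_+$ it acts on $X_\lambda$ by $C_\nu(\lambda)$.
\end{itemize}

Call a family of morphisms between tensor powers of $\fh$ \emph{rational} if its coordinates are polynomial in $c$ and rational in $\nu$, with poles only in $\bZ_+$. An identity between rational families holds as soon as it holds in $\Rep(S_n)$ for all $c$ and all $n\gg0$.

Each $X_\lambda$ is the image of a rational idempotent. Indeed, for $\nu\notin\bZ_+$ the algebra $\End(\fh^{\otimes a})$ is semisimple, so $I$ has a unit $e$. It is the unique solution in $I$ of the linear equations $\tr(eb)=\tr(b)$, $b\in I$, where $\tr$ is the trace of the regular representation. So $e$ is rational, and we may take the idempotent $(1-e)\epsilon_\lambda$.

\subsection{Verma objects}\label{ssec:Verma_obj}

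Put $\fh_0=X_{(1)}\cong\fh_0^*$. An object of $\uO$ is an ind-object $N$ of $\uRep(S_\nu)$ with commutative actions $x:\fh_0^*\otimes N\to N$ and $y:\fh_0\otimes N\to N$. It is finitely generated under $x$ and locally nilpotent under $y$, and on $\fh_0\otimes\fh_0^*\otimes N$ it satisfies
\begin{equation}\label{eq:relation}
y\circ(\id\otimes x)-x\circ(\id\otimes y)\circ(\mathrm{flip}\otimes\id)=(ev\otimes\id)\circ\bigl(\id-c\,(\Omega^3-\Omega^{1,3})\bigr).
\end{equation}
The superscripts indicate the tensor factors on which $\Omega$ acts. For $\nu=n$ this is the commutation relation of $H_c(n)$.

The Verma object is $M_{c,\nu}(\tau)=\bigoplus_{m\ge0}S^m\fh_0^*\otimes X_\tau$, where $x$ is multiplication, and $y$ vanishes in degree $0$ and is determined in higher degrees by \eqref{eq:relation}. It is an induced object, so
\begin{equation}\label{eq:adjunction}
\Hom(M_{c,\nu}(\mu),M_{c,\nu}(\tau))=\{\phi:X_\mu\to M_{c,\nu}(\tau)\mid y\circ(\id\otimes\phi)=0\}.
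\end{equation}
The recursion \eqref{eq:relation} expresses $y$ in each degree through $c$, $ev$, $\Omega$, symmetrizers and symmetry maps. So $y$ is rational in each degree, and for $\nu=n\gg0$ it specializes to the action on the Verma module of $H_c(n)$ with lowest weight $\tilde\tau$.

Every object of $\uO$ carries the operator $E=x\circ(\id\otimes y)\circ(coev\otimes\id)-c\,\Omega$. Interpolating \eqref{eq:Euler}, we find that $E$ acts on degree $m$ of $M_{c,\nu}(\tau)$ by $m-cC_\nu(\tau)$. In particular, all subquotients of $M_{c,\nu}(\tau)$ are graded. On a copy of $X_\mu$ killed by $y$, the operator $E$ acts by $-cC_\nu(\mu)$. If such a copy lies in degree $m$ of a subquotient of $M_{c,\nu}(\tau)$, it follows that
\begin{equation}\label{eq:degree}
m=c\,\bigl(C_\nu(\tau)-C_\nu(\mu)\bigr).
\end{equation}

\section{Morphisms between two Verma objects}\label{sec:morphisms}

\subsection{Proof of the main theorem}

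\begin{proof}[Proof of Theorem \ref{thm:main}]
If $k=0$, all three conditions fail, so let $k\ne0$. Conditions (2) and (3) are equivalent by Lemma \ref{lem:Gamma}. We compare (1) with (3), by the interpolation method used in \cite{EA}.

On $\cL_{\tau,\mu,m}$, every $\phi$ in \eqref{eq:adjunction} lands in degree $m$, by \eqref{eq:degree}. So $\Hom(M_{c,\nu}(\mu),M_{c,\nu}(\tau))$ is the space of those
\[
\phi\in\Hom\bigl(\fh^{\otimes|\mu|},\fh^{\otimes(m+|\tau|)}\bigr)
\]
that are fixed by the idempotents defining $X_\mu$ and $S^m\fh_0^*\otimes X_\tau$, and are killed by $y$. These are finitely many linear equations. Using \eqref{eq:line} to express $c$ through $\nu$, we obtain a matrix $R(\nu)$ of rational functions, regular at all points of $\cL_{\tau,\mu,m}$, whose kernel at each point is this $\Hom$ space. For $n\gg0$, the kernel of $R(n)$ is the space of singular maps $\tilde\mu\to M_m$ of Proposition \ref{prop:classical}.

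If (3) holds, then $R(n)$ has a non-zero kernel for all $n\gg0$. Its minors of size equal to the number of unknowns therefore vanish identically, and the kernel is non-zero at every point of $\cL_{\tau,\mu,m}$. This is (1).

If (3) fails, then $R(n)$ is injective for $n\gg0$. Hence $R(\nu)$ is injective for all but finitely many $\nu$, and (1) fails.
\end{proof}

\begin{remark}\label{rmk:integer}
Verma objects are also defined for $\nu=\nu_0\in\bZ_+$, and Theorem \ref{thm:main} remains true if such points (with $c'\ne0$) are admitted. Only the implication $(3)\Rightarrow(1)$ needs an argument.

The idempotents defining $X_\mu$, $X_\tau$ and $\fh_0$ at $\nu_0$ lift to idempotents over $\bC[[\nu-\nu_0]]$. Over the field of fractions, the lift of $X_\lambda$ has $X_\lambda$ as a direct summand \cite[Section 3]{CO}. The lift of $\fh_0$ is $\fh_0$, except that it is $\fh$ when $\nu_0=0$; by Subsection \ref{ssec:Verma}, this change does not affect singular maps. Form the matrix $R$ with the lifted idempotents. It is regular at $\nu_0$, and the summands $X_\mu$, $X_\tau$ give it a non-zero kernel over the field of fractions. So it has a non-zero kernel at $\nu_0$, and \eqref{eq:adjunction} gives the required morphism.
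\end{remark}

\section{Length of Verma objects}\label{sec:length}

We now prove Theorem \ref{thm:length}.

\subsection{\texorpdfstring{The case $c\notin\bQ_{<0}$}{Finite length}}

The lowest degree of a non-zero subquotient of $M_{c,\nu}(\tau)$ is killed by $y$. It therefore contains some $X_\mu\subset S^m\fh_0^*\otimes X_\tau$ for which \eqref{eq:degree} holds. Here $\mu$ determines $m$, and multiplicities in each degree are finite. So it suffices to bound $N=|\mu|$ for such $\mu$. If $c=0$, then $m=0$ and $\mu=\tau$.

Let $c\ne0$. As $c'\notin\bQ_{\le0}$, there is a $\bQ$-linear map $\theta:\bC\to\bR$ with $\theta(1)=1$ and $\theta(c')>0$. Applying it to \eqref{eq:line} gives
\begin{equation}\label{eq:bound}
\theta(c')\,m+f(\mu)=O(N),
\end{equation}
with a constant depending only on $c,\nu,\tau$. Let $\ell$ be the number of rows of $\mu$. The average content in each column of $\mu$ is at least $-(\ell-1)/2$, so
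\[
f(\mu)\ge N(N-\ell)/2\ge0.
\]

The multiplicity of $X_\mu$ in $S^m\fh_0^*\otimes X_\tau$ is the rank of an idempotent depending rationally on $\nu$, so it is constant. Hence for $n\gg0$ the representation $\tilde\mu$ occurs in $\bC[x_1,\dots,x_n]_m\otimes(\bC^n)^{\otimes|\tau|}$. It contains a non-zero vector antisymmetric under $S_\ell$. A basis tensor $x^\beta\otimes e_{i_1}\otimes\dots\otimes e_{i_{|\tau|}}$ appearing in this vector is fixed by no transposition of $S_\ell$. So at least $\ell-|\tau|$ of the exponents $\beta_i$ are distinct, and
\[
m\ge\tbinom{\ell-|\tau|}{2}\qquad\text{if }\ell\ge|\tau|.
\]
Both terms on the left of \eqref{eq:bound} are non-negative, so $N-\ell=O(1)$ and $\ell^2=O(N)$. Thus $N$ is bounded. \qed

\subsection{\texorpdfstring{The case $c\in\bQ_{<0}$}{Infinite length}}

This part follows the argument of \cite{EA}. Write $c=-a/b$ with positive integers $a,b$. Let $k$ be a positive multiple of $b$, and let $\mu$ be the row $(k)$. Then $C_{-1}(\emptyset)-C_{-1}(\mu)=-k^2$, so $(c',-1)\in\cL_{\emptyset,\mu,m}$ for $m=ak^2/b$, which is divisible by $k$.

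By Theorem \ref{thm:main} there is a non-zero morphism $M_{c,-1}(\mu)\to M_{c,-1}(\emptyset)$. The proper subobjects of its image all miss the lowest degree, so the image has a simple quotient with lowest weight $X_{(k)}$. As $k$ varies, we obtain infinitely many non-isomorphic simple subquotients of $M_{c,-1}(\emptyset)$. \qed

\end{document}
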